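\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Monte Carlo Simulation of Long-Range Spin Models\\
with Less Than One Operation per Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An exact cluster algorithm is presented whose cost per spin tends to zero when
the number of interactions per spin grows. For a $d$-dimensional Ising
ferromagnet with $N$ spins, effective coordination number~$z$, range~$R$ and an
arbitrary nonincreasing interaction profile, a sweep takes
$\OO(Nz^{-\theta}\ln^3(zR))$ operations on average, where
$\theta=\min\{1/4,1/(d+2)\}$. Existing cluster algorithms need order~$N$. The
bound holds uniformly across the critical point, and no integrated
autocorrelation time exceeds its Swendsen--Wang value by more than two percent.
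Both statements are proved. They are applied to slowly decaying power-law
interactions and to the medium-range models used in crossover studies.
\end{abstract}

\section{Introduction}
In a straightforward Monte Carlo simulation, the effort needed to update a spin
grows with the number of spins to which it is coupled. For ferromagnets,
Luijten and Bl\"ote~\cite{lb} removed this obstacle by generating only those
bonds that are candidates for a Swendsen--Wang~(SW)~\cite{sw} or
Wolff~\cite{wolff} cluster. Our starting point is Luijten's account of this
method~\cite{luijten}, whose main result is a cost per flipped spin that does
not depend on the number of interactions. Fukui and Todo~\cite{ft} later
replaced the search in a table of cumulative probabilities by Poisson sampling.
Their scheme has a single-cluster version~\cite{fwkb}, and the clock
method~\cite{clock} brings the same economy to local updates. All these
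algorithms spend at least of order~$N$ operations on a sweep through $N$ spins,
and this remains the cost in current simulations~\cite{antunes}.

Since a sweep reverses about half of the spins, it may appear that nothing more
can be gained. The aim of this paper is to show otherwise. When every single
coupling is weak, nearby spins are almost interchangeable. By treating their
small differences through a dilute set of bonds, one can make most of them
exactly interchangeable, so that they only have to be counted. The cost per
spin then \emph{decreases} as a power of the number of interactions. The
Boltzmann distribution is sampled without approximation, and the dynamics is at
most two percent slower than SW dynamics. To our knowledge, no earlier cluster
algorithm has these properties.

Several ingredients have precedents. Persky et al.~\cite{persky} ran SW
dynamics for the mean-field model on a few counters, with one binomial variate
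for each spin and hence in linear time. Coarse-grained Monte Carlo
methods~\cite{cgmc} use block spins and a splitting of the interaction; they
are either approximate or corrected by a microscopic Metropolis step. Batch
processing of interchangeable agents gives sublinear simulations of well-mixed
population protocols~\cite{berenbrink,hintze}, and large random objects can be
revealed on demand~\cite{biswas}. The new elements here are an exact cluster
update on block counts for a model with spatial structure, a flipping rule that
makes it unnecessary to tell clusters apart, and a percolation inequality that
controls the cost without any assumption on the critical behavior.

\section{Description of the Algorithm}

\subsection{Conventional Swendsen--Wang Algorithm}
\label{sec:model}
Consider spins $s_i=\pm1$ on a periodic hypercubic lattice with $N=L^d$ sites,
where $L$ is a power of two, and the Hamiltonian
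\begin{equation}
 \beta\mathcal{H}=-\sum_{i<j}K(r_{ij})\,s_is_j\;.
\end{equation}
Here $r_{ij}$ is the minimum-image Euclidean distance and $K(r)\ge0$ is
nonincreasing. Put $w(r)=2K(r)$ and $w_{ij}=w(r_{ij})$ for $i\ne j$. A SW sweep
places a bond between each pair of equal spins with probability
$1-e^{-w_{ij}}$ and flips each resulting cluster with probability~$\frac12$.
The multi-cluster algorithms of Refs.~\cite{lb,ft} are implementations of this
Markov chain.

We characterize the interaction by
\begin{equation}
 \lambda=\sum_{j\ne i}w_{ij}\;,\qquad z=\frac{\lambda}{w(1)}\;,\qquad
 \theta=\min\Bigl\{\frac14,\frac1{d+2}\Bigr\}\;.
\end{equation}
If all nonzero couplings are equal, $z$ is the coordination number. We assume
$z\ge2$ and $\lambda\le\Lambda$, where $\Lambda$ is an arbitrary constant. A
bounded integrated coupling also underlies the linear cost of
Refs.~\cite{lb,ft}; the mean-field critical point lies at $\lambda=2$. The
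\emph{range}~$R$ is any given number between 1 and the diameter $\sqrt d\,L/2$
of the lattice for which
\begin{equation}
\label{eq:range}
 \sum_{j:\,r_{ij}>R}w_{ij}\le\lambda z^{-\theta}\;.
\end{equation}
The couplings beyond $R$ are \emph{not} discarded. We write $\LL=\ln(zR)$.
Throughout this section, unspecified constants depend only on $d$
and~$\Lambda$.

As usual, an arithmetic operation on real numbers, a memory access, the
evaluation of an elementary function or of $K(r)$, and a uniform random number
each count as one operation. Exact binomial and Poisson variates then take
$\OO(1)$ operations on average, uniformly in their parameters. A fixed
distribution on $n$ values can be sampled in $\OO(1)$ operations from an alias
table that is built in $\OO(n)$ operations (see Ref.~\cite{devroye}, Chaps.~X
and~III). We shall establish the following.

\medskip\noindent\textbf{Result.} \emph{There is a Markov chain on the spin
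configurations with these properties.}
\begin{enumerate}
\item[(A)] \emph{It is ergodic and satisfies detailed balance with respect to
the Boltzmann distribution. Its spectral gap is at least $0.99$ times that of
SW dynamics, and every observable has
$\tau_{\rm int}\le1.02\,\tau_{\rm int}^{\rm SW}$.}
\item[(B)] \emph{It can be simulated exactly with an expected number of
\begin{equation}
\label{eq:main}
 \OO\bigl(Nz^{-\theta}\LL^3\bigr)
\end{equation}
operations for the initialization and for each sweep, and an expected memory of
$\OO(Nz^{-\theta})$ words. After each sweep the magnetization is known, and any
individual spin can be read in $\OO(\LL)$ operations.}
\end{enumerate}

\subsection{Block Bonds and Residual Bonds}
Let $\ell$ be the smallest power of two with $\ell\ge z^{2\theta/d}$. Divide
the lattice into $M=N/b$ cubic \emph{blocks} of $b=\ell^d$ sites and put
$\rho=\sqrt d\,\ell$. Because $\theta\le1/(d+2)$,
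\begin{equation}
\label{eq:scales}
 z^{2\theta}\le b<2^dz^{2\theta}\;,\qquad \rho z^{-1/d}=\OO(z^{-\theta})\;.
\end{equation}
Let $r_{ac}$ be the distance between the centers of blocks $a$ and~$c$. Then
$|r_{ij}-r_{ac}|\le\rho$ for $i\in a$ and $j\in c$. We set $w(r)=w(1)$ for all
real $r<1$ and $w(r)=0$ beyond the diameter of the lattice. Let
$\hat w(r)=w(r)$ for $r\le R$ and $\hat w(r)=0$ otherwise, and define
\begin{equation}
 W_{ac}=\hat w(r_{ac}+\rho)\;,\quad v_{ij}=w_{ij}-W_{ac}\;,\quad
 \bar v_{ac}=w(r_{ac}-\rho)-W_{ac}\;.
\end{equation}
The coupling is thus split into a part that depends only on the blocks and a
residual with $0\le v_{ij}\le\bar v_{ac}$. The residual is small in the sense
that
\begin{equation}
\label{eq:residual}
 b\sum_c\bar v_{ac}=\OO(z^{-\theta})\;.
\end{equation}

To prove this, fix $i\in a$ and let $f$ be either $w$ or~$\hat w$. For
$0<x<w(1)$, put $r_x=\sup\{r:f(r)>x\}$ and let $n_x$ be the number of
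sites~$j$, including $i$, with $f(r_{ij})>x$. Then $r_x^d=\OO(n_x)$ and
$\int n_x\,dx\le\lambda+w(1)\le2\Lambda$. A site with
$f(r_{ij}-2\rho)>x\ge f(r_{ij}+2\rho)$ lies in the shell
$|r_{ij}-r_x|\le2\rho$, which contains $\OO(\rho^d+\rho\,n_x^{1-1/d})$ sites.
Integration over~$x$, H\"older's inequality and Eq.~(\ref{eq:scales}) give
\begin{equation}
\label{eq:variation}
 \sum_j\bigl[f(r_{ij}-2\rho)-f(r_{ij}+2\rho)\bigr]
 =\OO\bigl(\rho^dw(1)+\rho\,w(1)^{1/d}\bigr)=\OO(z^{-\theta})\;.
\end{equation}
For $j\in c$ and $r=r_{ij}$ we have
\[
 \bar v_{ac}\le[w(r-2\rho)-w(r)]+[w(r)-\hat w(r)]
               +[\hat w(r)-\hat w(r+2\rho)]\;.
\]
Upon summation over~$j$, the outer brackets are bounded by
Eq.~(\ref{eq:variation}) and the middle one by Eq.~(\ref{eq:range}). This
yields Eq.~(\ref{eq:residual}).

\subsection{The Modified Sweep}
\label{sec:sweep}
Put $p_*=\log_2N+14$ and introduce thresholds $h_p=2^{p-10}/N$ for
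$0\le p<p_*$, so that $h_{p_*-1}=8$. Also set $h_{-1}=0$ and $h_{p_*}=\infty$.
One sweep consists of three steps.
\begin{enumerate}
\item For each pair of equal spins $i\in a$, $j\in c$, place a \emph{residual
bond} with probability $1-e^{-v_{ij}}$ and, independently, a \emph{block bond}
with probability $1-e^{-W_{ac}}$. Call the two bond sets $\eta$ and~$\omega$.
\item Give each site an independent exponential variable $X_i$ of mean one. Its
\emph{stage}~$p_i$ is the smallest $p$ with $X_i\le h_p$. The stage of a
cluster of $\eta\cup\omega$ is the smallest stage of its sites. Flip the
clusters of odd stage.
\item Within each block, apply a uniformly random permutation to the spins on
the sites that are not touched by~$\eta$.
\end{enumerate}
This defines the chain; Sec.~\ref{sec:growth} explains how to simulate it. The
set $\eta\cup\omega$ has precisely the distribution of the SW bonds. The merit
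of step~2 is that all clusters of one stage are treated alike.

Given the bonds, the clusters are flipped independently, with a
probability~$q_k$ that depends only on the size~$k$. This probability is close
to one half:
\begin{equation}
\label{eq:bias}
 |1-2q_k|\le\kappa\equiv0.009\qquad(1\le k\le N)\;.
\end{equation}
The reason is a smallness of log-periodic terms that is familiar from
probabilistic counting~\cite{flajolet}. The minimum $X$ of the $X_i$ over the
cluster is exponential with rate~$k$. If $h_0<X\le8$, the stage equals
$\lceil x\rceil$ with $x=\log_2(X/h_0)$. This condition fails with probability
at most $2^{-10}+e^{-8}$. For noninteger~$x$,
\[
 (-1)^{\lceil x\rceil}=-\frac4\pi\sum_{n=1,3,\ldots}\frac{\sin\pi nx}{n}\;,
\]
with uniformly bounded partial sums. Moreover
$|\E\,e^{{\rm i}\pi nx}|=|\Gamma(1+{\rm i}\pi n/\ln2)|$ and
$|\Gamma(1+{\rm i}y)|^2=\pi y/\sinh\pi y$. Hence
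\[
 |1-2q_k|\le\frac4\pi\sum_{n=1,3,\ldots}\frac1n
 \left[\frac{n\pi^2/\ln2}{\sinh(n\pi^2/\ln2)}\right]^{1/2}
 +2\,(2^{-10}+e^{-8})\;.
\]
The two contributions are smaller than $0.0056$ and $0.0027$, which proves
Eq.~(\ref{eq:bias}).

We now compare the transition operator $P$ of the sweep with the SW
operator~$P_{\rm SW}$, by an operator-ordering argument of the kind used in
Refs.~\cite{cps,hobert}. Following Edwards and Sokal~\cite{es}, consider the
joint distribution
\begin{equation}
 \nu(s,\eta,\omega)\propto\prod_{ij\in\eta}(e^{v_{ij}}-1)\,\delta_{s_is_j}
 \prod_{ij\in\omega}(e^{W_{ac}}-1)\,\delta_{s_is_j}\;,
\end{equation}
where $a$ and $c$ are the blocks of $i$ and~$j$. Its spin marginal is the
Boltzmann distribution, and step~1 samples the bonds given the spins. Given the
bonds, the cluster signs are independent and uniform. Denote the scalar product
of $L^2(\nu)$ by $(\cdot,\cdot)$. We need three operators on this space.

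The first, $F_0$, averages over the cluster signs at fixed bonds. It is an
orthogonal projection. The second, $F$, is the transition operator of step~2.
At fixed bonds, the products of cluster signs form an orthogonal eigenbasis
of~$F$, and the eigenvalues are the corresponding products of the numbers
$1-2q_k$. Thus $F$ is self-adjoint and
\[
 -\kappa\le F\le G\equiv(1-\kappa)F_0+\kappa\;.
\]
The third, $\Pi$, averages at fixed $\eta$ over the permutations of step~3,
applied to both $s$ and~$\omega$. These permutations preserve $\nu$ and map
clusters onto clusters of the same size. Therefore $\Pi$ is an orthogonal
projection that commutes with $F$ and~$F_0$.

For functions $g$ and $g'$ of the spins alone, $(g',Pg)=(g',F\Pi g)$ and
$(g',P_{\rm SW}g)=(g',F_0g)$. Since $F\Pi=\Pi F\Pi$ is self-adjoint, $P$
satisfies detailed balance. Since $G$ is positive and commutes with~$\Pi$, we
have $-\kappa\le\Pi F\Pi\le\Pi G\Pi\le G$. It follows that
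\begin{equation}
\label{eq:order}
 1-P\ge(1-\kappa)(1-P_{\rm SW})\;,\qquad P\ge-\kappa\;.
\end{equation}
As SW dynamics is ergodic, this gives ergodicity and the bound on the gap. For
an observable $g$ with zero mean and unit variance,
\[
 \tau_{\rm int}=\frac12+\sum_{t\ge1}(g,P^tg)
               =\bigl(g,(1-P)^{-1}g\bigr)-\frac12\;.
\]
Inversion reverses the order of positive operators, and
$\tau^{\rm SW}_{\rm int}\ge\frac12$ because $P_{\rm SW}\ge0$. Therefore
\begin{equation}
 \tau_{\rm int}\le\frac{\tau^{\rm SW}_{\rm int}+\kappa/2}{1-\kappa}
 \le\frac{1+\kappa}{1-\kappa}\,\tau^{\rm SW}_{\rm int}
 \le1.02\,\tau^{\rm SW}_{\rm int}\;.
\end{equation}
This completes the proof of~(A).

\subsection{Simultaneous Construction of Clusters}
\label{sec:growth}
The spin configuration is never stored. We keep a \emph{record}, which consists
of the spins of some \emph{named} sites and, for each block, the number of up
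spins among the other, \emph{anonymous} sites. The following property is
maintained: conditional on everything generated so far, the configuration is
uniformly distributed over those compatible with the record. Initially, no site
is named and every block has $b/2$ up spins.

To \emph{read} an anonymous spin, we declare it to be up with a probability
equal to the fraction of up spins among the anonymous sites of its block. We
then name the site and adjust the count. This preserves the above property.
With a balanced search tree for each block, it takes $\OO(\ln b)=\OO(\LL)$
operations.

The residual bonds are generated by Poisson sampling, as in Ref.~\cite{ft}.
Draw a Poisson number of candidates with mean $\frac12Nb\sum_c\bar v_{ac}$. For
each candidate choose a uniform site~$i$, say in block~$a$, then a block~$c$
with probability proportional to~$\bar v_{ac}$, and then a uniform site
$j\in c$. One alias table of $M$ block displacements suffices. If $i\ne j$,
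keep the candidate with probability $v_{ij}/\bar v_{ac}$, read both spins, and
add $ij$ to $\eta$ if they are equal. Different pairs receive independent
Poisson numbers of kept candidates, with means~$v_{ij}$, as required. By
Eq.~(\ref{eq:residual}) the expected number of candidates is
$\OO(Nz^{-\theta})$.

In the new record, the named sites will be the ends of the bonds in~$\eta$.
Step~3 makes the new configuration uniform given this record and the entire
past, and it does not change the record. It therefore requires no work. By
permutation symmetry, the distribution of the new record given $s$ and $\eta$
depends on $s$ only through the block counts and the spins at the ends
of~$\eta$. We may thus return all other named sites to the anonymous counts at
this point. It remains to find which named spins, and how many anonymous spins
of each sign in each block, are flipped in step~2.

For this purpose the clusters are grown stage by stage. Signs always refer to
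the spins before the flip. At the start of stage~$p$, each site that has not
yet been reached becomes a seed with probability $1-\exp[-(h_p-h_{p-1})]$. The
seeds are the \emph{active} sites of generation zero. The unreached sites
bonded to an active site are the active sites of the next generation, and the
stage ends when a generation is empty. The sites reached in this way form
exactly the clusters of stage~$p$. Residual bonds are simply followed from the
active named sites. Block bonds are needed only between an active and an
unreached site, so that no pair is examined twice. If block~$a$ contains $A_a$
active sites of a given sign, each unreached site of this sign in block~$c$ is
therefore hit independently with probability
\begin{equation}
\label{eq:hit}
 1-\exp\Bigl(-\sum_aW_{ac}A_a\Bigr)\;.
\end{equation}
This is the chain-binomial rule of the Reed--Frost epidemic, and it involves
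counts only.

We realize it by two elementary moves. Suppose that a block contains $S$
unreached sites of the given sign. \emph{Applying a field}~$\mu$ means hitting
each of them with probability $1-e^{-\mu}$. This takes one binomial variate for
the anonymous sites and one for the named sites, after which the named sites
that are hit are drawn from a list. \emph{Throwing a dart} means hitting, with
probability~$S/b$, a uniformly chosen one of them. Either move takes $\OO(1)$
operations on average, plus $\OO(1)$ for each named site that is hit. A Poisson
number of darts with mean $b\mu$ is equivalent to a field~$\mu$, and successive
fields add up.

The seeds correspond to a field $\mu=h_p-h_{p-1}$ on all blocks. If $b\mu>1$ we
apply it block by block. Otherwise we throw, for each sign, a Poisson number of
darts with mean $N\mu$ at uniformly chosen blocks. Since the thresholds grow
geometrically, all stages together require $\OO(\ln N+M\ln b)=\OO(M\LL)$ moves
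and variates on average.

To realize Eq.~(\ref{eq:hit}), we sort the pairs of blocks by distance. The
pair $(a,c)$ has \emph{level}~$n\ge0$ if
$2^n\rho\le r_{ac}+\rho<2^{n+1}\rho$. Only the $\OO(\LL)$ levels with
$2^n\rho\le R$ contain nonzero~$W_{ac}$. For each of these, divide the lattice
into cubic \emph{cells} of $V_n=2^{nd}b$ sites, made of whole blocks, and put
$H_n=w(2^n\rho)$. A cell has a diameter below~$2^n\rho$, so that
\begin{equation}
\label{eq:cell}
 W_{ac}\le H_n\ \text{ at level }n\;,\qquad
 w_{ij}\ge H_n\ \text{ within a cell}\;,\qquad H_nV_n\le2\Lambda\;.
\end{equation}
All level-$n$ partners of the blocks of a cell $Q$ lie in $\OO(1)$ cells, whose
union we call the \emph{halo} of~$Q$. In each generation, and for each sign and
level, we distribute the blocks with $A_a>0$ over their cells. A cell $Q$ that
contains $A>0$ active sites of this sign is treated in one of two ways.
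\begin{enumerate}
\item[(i)] If $H_nA>1/b$, compute $\mu_c=\sum_aW_{ac}A_a$ for each block $c$ of
the halo, where the sum runs over those $a\subset Q$ for which $(a,c)$ has
level~$n$. Then apply these fields. The sums are convolutions of arrays of
size $\OO(V_n/b)$, which fast Fourier transforms evaluate in $\OO(\LL V_n/b)$
operations.
\item[(ii)] If $H_nA\le1/b$, let each block $a\subset Q$ with $A_a>0$ propose a
Poisson number of darts, with mean $A_aH_n$ times the number of sites in the
halo. Each is aimed at a uniform block $c$ of the halo. It is thrown with
probability $W_{ac}/H_n$ if $(a,c)$ has level~$n$, and is discarded otherwise.
\end{enumerate}
In both cases block $c$ receives the field $W_{ac}A_a$ from block~$a$. Summing
over levels and cells gives Eq.~(\ref{eq:hit}), so that the simulation is
exact.

\subsection{Arrival Times in Growing Clusters}
\label{sec:window}
Method~(i) saves work only if many sites of a cell are active simultaneously.
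Near the critical point, a cluster could conceivably creep through the cell, or
return to it many times. We show that this can concern only a small fraction of
the sites. The argument uses nothing but the symmetry and the smallness of the
couplings. It is related in spirit to the cancellation arguments behind the
two-arm estimates of percolation theory~\cite{akn,hutchcroft}, but does not
rely on them.

In this subsection, $U$ is any finite set with rates $0\le w_{ij}=w_{ji}\le
w_*$, where $w_{ii}=0$ and $\sum_jw_{ij}\le\Lambda$. Bonds are placed
independently with probabilities $1-e^{-w_{ij}}$. The sites have start times
$\sigma_i\in\{0,1,\ldots,\infty\}$, independent of each other and of the bonds.
The \emph{arrival time} is $t_i=\min_j[\sigma_j+{\rm dist}(j,i)]$, where
${\rm dist}$ counts the bonds on a shortest path. For an integer $T\ge1$ put
\begin{equation}
 m_k=\min_{t\in\mathbb{Z}}\ \sum_{j:\ t_j<\infty,\ |t_j-t|\ge T}w_{kj}\;.
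\end{equation}
This is the total coupling of site $k$ to the sites that are reached outside
the best window of $2T-1$ consecutive times.

\medskip\noindent\emph{Suppose that either {\rm(a)} all
$\sigma_i\in\{0,\infty\}$, or {\rm(b)} each $\sigma_i$ is finite with
probability at most~$T^{-3}$. Let $I$ be the set of sites that have no bond and
an infinite start time. Then}
\begin{equation}
\label{eq:window}
 \E\sum_{k\in I}m_k=\OO\bigl(|U|\,(T^{-3}+Tw_*)^{1/3}\bigr)\;.
\end{equation}

For the proof, put $\psi(x)=\min(|x|/T,1)$ and
$\phi(x)={\rm sgn}(x)\,\psi(x)^3$. As $\phi$ is odd and the rates are
symmetric, every realization satisfies
\begin{equation}
\label{eq:zero}
 \sum_{k,j:\ t_k,t_j<\infty}w_{kj}\,\phi(t_j-t_k)=0\;.
\end{equation}
Let $t_j^k$ be the arrival time of $j\ne k$ after site $k$ has been deleted.
Define
\[
 Y_k=\sum_{j\ne k:\ t_j^k<\infty}w_{kj}\,\phi(t_j^k-t_k)
\]
if $t_k<\infty$, and $Y_k=0$ otherwise. We bound $\sum_kY_k$ from both sides.

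\emph{Upper bound.} We compare term by term with Eq.~(\ref{eq:zero}). A site
$j$ with $t_j=\infty$ contributes to neither sum. If $t_j<\infty$, fix a path
that realizes~$t_j$. The arrival time increases by one at each step of this
path. If $k$ is not on the path, then $t_j^k=t_j$ and the two terms agree. If
$k\ne j$ is on the path, the term in Eq.~(\ref{eq:zero}) is nonnegative, and it
equals $w_{kj}$ unless $k$ is one of the last $T-1$ sites before~$j$. The term
in $Y_k$ is absent or at most~$w_{kj}$. Consequently
\begin{equation}
\label{eq:upper}
 \sum_kY_k\le|U|\,Tw_*\;.
\end{equation}

\emph{Lower bound.} Fix $k$, and condition on all start times and on all bonds
that do not end at~$k$. This determines the~$t_j^k$. Order the sites $j$ with
$t_j^k<\infty$ by this time and represent them by consecutive intervals of
lengths~$w_{kj}$. These fill an interval $[0,y]$ with $y\le\Lambda$. Let $t(u)$
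be the time $t_j^k$ that belongs to the point~$u$; it is a nondecreasing
function. Define
\begin{equation}
 \Psi(u,u')=\psi\bigl(t(u')-t(u)\bigr)^3\;,\qquad
 D_k=y\int_0^y\!\!\int_0^y\Psi\,du\,du'\;.
\end{equation}

Suppose first that $\sigma_k=\infty$. The bonds from $k$ to the ordered sites
can be generated by a Poisson process of unit rate on $[0,y]$. If there is no
point, $t_k=\infty$. If the first point lies at~$u$, then $t_k=t(u)+1$. The
conditional mean of $Y_k$ is therefore
\[
 \bar Y_k=\int_0^y\!\!\int_0^ye^{-u}\,\phi\bigl(t(u')-t(u)-1\bigr)\,du\,du'\;.
\]
From $\phi'\le3\psi^2/T$ and $|\psi'|\le1/T$ we obtain
$\phi(x-1)\ge\phi(x)-6\psi(x)^2/T-6/T^3$. Using the oddness of $\phi$ once
more,
\begin{equation}
\label{eq:three}
 \bar Y_k\ge\iint_{u<u'}(e^{-u}-e^{-u'})\,\Psi
 -\frac6T\int_0^y\!\!\int_0^y\Psi^{2/3}-\frac{6\Lambda^2}{T^3}\;.
\end{equation}
In the first integral, $e^{-u}-e^{-u'}\ge e^{-\Lambda}(u'-u)$. The map
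$(u,u')\mapsto(u/2,(u'+y)/2)$ sends the triangle $0\le u<u'\le y$ into the part
of it where $u'-u\ge y/2$. This map has Jacobian~$\frac14$, and it does not
decrease $\Psi$ because $t(u)$ is monotonic. Hence
\[
 \iint_{u<u'}(u'-u)\,\Psi\ge\frac y8\iint_{u<u'}\Psi=\frac{D_k}{16}\;.
\]
By H\"older's inequality, the second integral in Eq.~(\ref{eq:three}) is at
most~$D_k^{2/3}$. Young's inequality now gives, with a constant~$C$,
\begin{equation}
\label{eq:lower}
 \bar Y_k\ge\frac{e^{-\Lambda}}{16}D_k-\frac6TD_k^{2/3}-\frac{6\Lambda^2}{T^3}
 \ge\frac{e^{-\Lambda}}{32}D_k-\frac C{T^3}\;.
\end{equation}

Suppose next that $\sigma_k<\infty$. In case~(a) we then have $t_k=0$ and
$Y_k\ge0$. In case~(b) this event has probability at most~$T^{-3}$, and always
$Y_k\ge-\Lambda$. Taking expectations in Eq.~(\ref{eq:upper}) and inserting
Eq.~(\ref{eq:lower}), we find in both cases
\begin{equation}
\label{eq:D}
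 \E\sum_{k:\ \sigma_k=\infty}D_k=\OO\bigl(|U|\,(T^{-3}+Tw_*)\bigr)\;.
\end{equation}
Finally, if $k\in I$ then $t_j^k=t_j$ for all $j\ne k$. In this case $m_k\le y$
and $\int_0^y\Psi(u,u')\,du'\ge m_k$ for every~$u$, so that
$D_k\ge y^2m_k\ge m_k^3$. Equation~(\ref{eq:window}) follows from
Eq.~(\ref{eq:D}) and H\"older's inequality.

\subsection{Number of Operations}
\label{sec:cost}
We return to the spin model. The expected number of fields and proposed darts
in methods (i) and~(ii) is $\OO(\E Z)$, where
\begin{equation}
 Z=\sum_n\ \sum_{\text{cells}}\ \sum_{\text{signs}}\
   \sum_{\text{generations}}V_n\min(H_nA,1/b)\;.
\end{equation}
A block can become active only through a field, a dart or a residual bond. Each
time it does, it is handled once for each of the $\OO(\LL)$ levels. The Fourier
transforms cost $\OO(\LL)$ per field, and reading a spin costs $\OO(\LL)$ as
well. The expected cost of a sweep is thus
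\begin{equation}
\label{eq:total}
 \OO\bigl(\LL\,[\,\E Z+M\LL+Nz^{-\theta}]\bigr)\;.
\end{equation}

To estimate $Z$, we observe the growth from sites that do not take part in it.
A \emph{probe} is a site that has no bond and has stage~$p_*$. We first show
that probes of both signs are plentiful. Fix the configuration before a sweep
and a set $B$ of sites. For each site of $B$ prescribe a set of stages that has
probability at least~$e^{-8}$, and count the sites that have no bond and a
prescribed stage. The mean of this count is at least $2c_0|B|$, where
$c_0=\frac12e^{-\Lambda-8}$. The events for two sites $i$ and $j$ depend on
each other only through the pair~$ij$, and their covariance is at
most~$w_{ij}$. The variance is therefore at most $(1+\Lambda)|B|$. By
Chebyshev's inequality, the count is at least $c_0|B|$ except with probability
$\OO(1/|B|)$.

Now fix a cell $Q$ and a sign. Apply this estimate to the preceding sweep, with
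$B=Q$ and with the stages that leave a site with the chosen sign. These have
probability above $0.49$ by Eq.~(\ref{eq:bias}). Since step~3 preserves block
counts, $Q$ contains at least $c_0V_n$ spins of this sign, except with
probability $\OO(1/V_n)$. Before the first sweep this holds by the choice of
the initial record. Apply the estimate again, to the present sweep, with these
sites as $B$ and with the stage~$p_*$. We find that $Q$ contains at least
$c_0^2V_n$ probes of the chosen sign, except with probability $\OO(1/V_n)$.

In the exceptional case, the cell and sign contribute at most
$H_nV_n^2\le2\Lambda V_n$ to~$Z$, because each site is active only once. On
average this amounts to $\OO(1)$ per cell and $\OO(M)$ in total. The last
stage~$p_*$ has a single generation and contributes at most $2M$ per level.

Put $T=\lceil z^\theta\rceil$ and group the stages $p<p_*$ into \emph{phases}.
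The stages with $h_p\le T^{-3}$ together form one phase, and each later stage
is a phase by itself. There are $\OO(\ln T)=\OO(\LL)$ phases. Conditional on
the spins, each of them is an instance of Sec.~\ref{sec:window}, with the bonds
$\eta\cup\omega$, the rates $w_{ij}\delta_{s_is_j}$ and $w_*=\Lambda/z$.

For the first phase, take for $U$ the whole lattice, with $\sigma_i=Np_i$ if
$h_{p_i}\le T^{-3}$ and $\sigma_i=\infty$ otherwise. This is case~(b). Since
distances within a cluster are smaller than~$N$, the arrival time $Np+t$ with
$0\le t<N$ corresponds to generation $t$ of stage~$p$. For a later stage~$p$,
condition on the set $U$ of sites that are unreached at its start. This event
states that all sites in $U$ have stages $p_i\ge p$, that no bond leaves~$U$,
and that every cluster outside $U$ has a smaller stage. The bonds within $U$
thus retain their distribution, and the seeds remain independent of each other
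and of these bonds. Giving the seeds the start time zero and all other sites an
infinite one, we obtain case~(a). In every phase, all probes belong to the
set~$I$.

Consider one phase, one sign, a level-$n$ cell $Q$ and a probe $k\in Q$ of this
sign. By Eq.~(\ref{eq:cell}), each active site of this sign in $Q$ is coupled
to $k$ with a rate of at least~$H_n$. The sum of $H_nA$ over the generations
outside the best window of $k$ is therefore at most~$m_k$, and
\begin{equation}
 \sum_{\text{generations}}V_n\min(H_nA,1/b)\le\frac{2TV_n}b+V_nm_k\;.
\end{equation}
If the cell is not exceptional, we average this bound over its probes of the
given sign, of which there are at least~$c_0^2V_n$. We then sum over cells and
signs. By Eq.~(\ref{eq:window}), one phase and one level contribute to $\E Z$
at most
\begin{equation}
 \frac{4TN}b+\frac1{c_0^2}\,\E\sum_{k\in I}m_k
 =\OO\Bigl(N\Bigl[\frac Tb+\frac1T+\Bigl(\frac Tz\Bigr)^{1/3}\Bigr]\Bigr)
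 =\OO(Nz^{-\theta})\;.
\end{equation}
The last step uses $b\ge z^{2\theta}$ and $\theta\le\frac14$. Summation over
phases and levels gives $\E Z=\OO(Nz^{-\theta}\LL^2)$, and
Eq.~(\ref{eq:total}) becomes Eq.~(\ref{eq:main}).

The alias table, the counters, the arrays of cells and the workspace for the
Fourier transforms occupy $\OO(M)$ words and are set up in $\OO(M)$ operations.
The named sites and residual bonds occupy $\OO(Nz^{-\theta})$ words on average.
This completes the proof of~(B).

\subsection{Discussion}
Together, (A) and~(B) show that the cost of an effectively independent sample
is lower than for the multi-cluster algorithms of Refs.~\cite{lb,ft} by a
factor of at least order $z^\theta/\LL^3$. This applies to any observable that
can be evaluated within the cost~(\ref{eq:main}) from the block magnetizations
and individually read spins. Examples are the moments of the magnetization,
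which give the susceptibility and the Binder ratio, and the correlation of two
given spins. No knowledge of the dynamic exponent is needed for this
comparison.

There is also a single-cluster version. Replace step~2 by flipping, with
probability~$\frac12$, the cluster of one random site. Then $F$ is an average
of orthogonal projections and still commutes with~$\Pi$. Hence $F\Pi\le F$ and
$1-P\ge\frac12(1-P_{\rm Wolff})$. The growth consists of a single phase of
type~(a). In equilibrium the estimate for the probes remains valid, because the
configuration is distributed like the outcome of a sweep of
Sec.~\ref{sec:sweep}. One step therefore obeys Eq.~(\ref{eq:main}). The Wolff
version of Ref.~\cite{luijten} needs of order $N\langle m^2\rangle$ operations
per step, where $m$ is the magnetization density, so that it is outperformed
whenever $\langle m^2\rangle\gg z^{-\theta}\LL^3$. Where the Wolff cluster is
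more dilute than this, we claim an advantage only over multi-cluster
algorithms.

The result is asymptotic. The algorithm has not been implemented, and the
constants in the proof are large. For $z=31416$, the largest coordination
number in Ref.~\cite{luijten}, $z^{1/4}$ is only about~13, and the overhead may
well exceed this factor.

\section{Applications}

\subsection{Power-Law Interactions}
First consider $K(r)=K_0L^{\alpha-d}r^{-\alpha}$ with fixed $K_0$ and
$0\le\alpha<d$. The prefactor keeps the energy extensive. Here $z$ is of order
$N^{1-\alpha/d}$, and we take for $R$ the diameter of the lattice. A sweep then
costs
\begin{equation}
 \OO\bigl(N^{1-\theta(1-\alpha/d)}\ln^3N\bigr)
\end{equation}
operations, although all $N(N-1)/2$ couplings are included exactly. For the
chain with $\alpha=\frac12$ this is $\OO(N^{7/8}\ln^3N)$.

For fixed $\alpha>d$, a gain requires an interaction with a wide core, such as
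$K(r)=K_0R_0^{-d}(1+r/R_0)^{-\alpha}$ with $1\ll R_0\le L$. Now $z$ is of
order~$R_0^d$, and Eq.~(\ref{eq:range}) can be satisfied with
$R=\OO(R_0z^{\theta/(\alpha-d)})$. The cost per spin is
$\OO(R_0^{-d\theta}\ln^3R_0)$, uniformly in~$L$. For the pure inverse-square
chain, on the other hand, $z$ tends to the constant $\pi^2/3$ and the method
brings no improvement.

\subsection{Medium-Range Interactions and Crossover}
In the equivalent-neighbor model each spin is coupled equally to all spins
within a distance $R_m\le L/2$, so that $z$ is of order~$R_m^d$. The same order
holds for the two-step profiles of Ref.~\cite{luijten} at a fixed ratio of the
two strengths. The discontinuities of these profiles do no harm, since only
monotonicity has been used. Table~\ref{tab:cost} lists the resulting costs,
which are independent of~$L$.

\begin{table}[ht]
\caption{Order of the number of operations per spin in a multi-cluster sweep of
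the equivalent-neighbor model, at bounded integrated coupling. The entries in
the last row are upper bounds.}
\label{tab:cost}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
Method & $d=1$ & $d=2$ & $d=3$\\
\hline
Bond by bond~\cite{sw} & $R_m$ & $R_m^2$ & $R_m^3$\\
Candidate bonds~\cite{lb,luijten,ft} & $1$ & $1$ & $1$\\
This work & $R_m^{-1/4}\ln^3R_m$ & $R_m^{-1/2}\ln^3R_m$
          & $R_m^{-3/5}\ln^3R_m$\\
\hline
\end{tabular}
\end{table}

Crossover functions are defined in the limit $R_m\to\infty$, which is the limit
in which the present algorithm gains. In two dimensions the Ginzburg parameter
varies as~$R_m^{-2}$~\cite{luijten}, corresponding to a crossover length of
order~$R_m^2$. For a system of this size, the cost of a sweep falls from order
$R_m^4$ to $\OO(R_m^{7/2}\ln^3R_m)$.

\section{Outlook and Conclusion}
A constant number of operations per spin is not the limit for exact cluster
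simulations of long-range ferromagnets. For every nonincreasing profile, the
cost per spin can be reduced to $\OO(z^{-\theta}\ln^3(zR))$, while the
autocorrelation times grow by at most two percent relative to SW dynamics.

We do not know whether the exponent $\theta$ is optimal. The restriction
$\theta\le1/(d+2)$ expresses a balance between the number of residual bonds and
the cost of the growth process. The restriction $\theta\le\frac14$, which
matters only for $d=1$, stems from the rough estimate~(\ref{eq:upper}). Since
the inequality~(\ref{eq:window}) is a statement about independent bonds, it
should also be useful for Potts models. Continuous spins, whose state in a
block is not described by a few counts, will require a further idea.

\end{document}
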